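\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}

\title{Rational curves on fibered varieties via the discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14J32; Secondary: 14D06, 14J27}
\keywords{Genus one fibration, rational curve, discriminant, augmented
irregularity, Calabi--Yau variety}

\begin{document}

\begin{abstract}
Anella proved that a relatively minimal genus one fibration on a log terminal
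projective variety of augmented irregularity zero has a divisor swept out by
vertical rational curves. We give a short proof. If there is no such divisor,
a twelfth root of the discriminant of the Jacobian defines a quasi-\'etale
cover which dominates an elliptic curve. Relative minimality turns out to be
unnecessary.
\end{abstract}

\maketitle

\section*{Introduction}

Every Calabi--Yau variety is expected to contain rational curves. When the
variety is fibered in curves of genus one, it is natural to look for them in
the degenerate fibers. This was done by Oguiso for threefolds \cite{Ogu93},
and by Diverio, Fontanari and Martinelli for manifolds with finite fundamental
group and relatively trivial canonical bundle \cite{DFM19}. Anella extended
their work to singular varieties. The purpose of this note is to simplify the
proof of his main result, \cite[Theorem 0.1]{Ane18a}.

\begin{theorem}[Anella]\label{main}
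Let $\phi\colon X\to B$ be a surjective morphism of projective varieties with
$\dim X=n$ and $\dim B=n-1$. Assume that $X$ is normal and log terminal, that
its augmented irregularity $\tilde q(X)$ is zero, and that $K_X\sim\phi^*L$
for a Cartier divisor $L$ on $B$. Then some prime divisor of $X$ is covered by
rational curves contracted by $\phi$.
\end{theorem}

We use the hypothesis on $K_X$ only to compute the genus of the general fiber.
The same proof therefore gives a stronger statement.

\begin{theorem}\label{general}
Let $X$ be a log terminal projective variety with $\tilde q(X)=0$, and let
$\phi\colon X\to B$ be any genus one fibration. Then some prime divisor of $X$
is covered by rational curves contracted by $\phi$.
\end{theorem}

The proof in \cite{Ane18a} has two cases, according to the codimension in $B$
of the singular values of $\phi$. One case uses Kawamata's theorem on the
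uniruledness of exceptional loci \cite{Kaw91}, a global \'etale version of the
Fischer--Grauert theorem, and Hodge symmetry for reflexive forms \cite{GKP16}.
The other uses Kodaira's table of singular fibers, and the canonical bundle
formula to exclude multiple fibers. Anella's second proof \cite{Ane18b} works
for relatively minimal klt pairs. It relies on Kawamata's theorem and on
Koll\'ar's structure theorem for generically isotrivial Calabi--Yau fiber
spaces \cite[Theorem 44]{Kol15}. Lazi\'c and Peternell \cite[Section 6]{LP18}
obtained related results for manifolds covered by elliptic curves.

Of these tools we keep only Kodaira's table, for surfaces with a section. The
point is to measure the discriminant $\Delta$ of the Jacobian along the
divisors of $X$, and not along those of $B$. Given a prime divisor
$D\subset X$, we pull the fibration back to a curve \emph{in $X$} transversal
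to $D$. The diagonal is then a section, so there are no multiple fibers, and
it makes no difference whether $D$ is $\phi$-exceptional. We find that, unless
$D$ is covered by vertical rational curves, the $j$-invariant has no pole
along $D$ and $12$ divides $\ord_D\Delta$. If this holds for every $D$, then
$\Delta^{1/12}$ defines a quasi-\'etale cover, and rescaling the Weierstrass
coordinates gives a rational map from this cover onto an elliptic curve.

The ingredients are old, and only their arrangement is claimed here. Finding
rational curves through Kodaira's table on an auxiliary surface is the method
of \cite{Ogu93,DFM19,Ane18a}. That $j$ is constant when there are no uniruled
divisors is proved in \cite{Ane18b}; compare \cite[Proposition 6.5]{LP18}.
Base change to a multisection, the map from a genus one curve to its Jacobian,
and untwisting a Weierstrass equation by a root of its discriminant are
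classical.

\section{Genus one fibrations}

\subsection{Definitions and notations}

We work over $\C$. Varieties, curves and surfaces are irreducible and reduced.
The variety $X$ is normal and projective, of dimension $n\geq2$. Rational
curves are projective and may be singular. We set $\ord(0)=+\infty$.

\begin{definition}
A \emph{quasi-\'etale cover} of $X$ is a finite surjective morphism $Y\to X$
from a normal variety which is \'etale in codimension one. The \emph{augmented
irregularity} $\tilde q(X)$ is the supremum of $q(Y)=h^1(Y,\Oh_Y)$ over all
such covers.
\end{definition}

\begin{definition}
A \emph{genus one fibration} is a surjective morphism $\phi\colon X\to B$ of
normal projective varieties whose general fiber is a smooth connected curve of
genus one. A curve in $X$ is \emph{vertical} if $\phi$ contracts it. A prime
divisor $D\subset X$ is \emph{covered by vertical rational curves} if its
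general point lies on a vertical rational curve contained in $D$.
\end{definition}

\begin{remark}
It is equivalent to ask this of every point of $D$. Indeed, these curves form
countably many algebraic families, so one family dominates $D$, and a limit of
vertical rational curves is a union of vertical rational curves
\cite[Section II.2]{Kol96}.
\end{remark}

We will use three textbook facts.

\begin{enumerate}
\item[(F1)] On a smooth elliptic surface with no $(-1)$-curves in its fibers,
every singular fiber which is not multiple is a union of rational curves
\cite[Section V.7]{BHPV04}.

\item[(F2)] A smooth proper family of genus one curves with a section over a
local $\C$-algebra $R$ has an equation $y^2=x^3+ax+b$ with $a,b\in R$ and
$4a^3+27b^2\in R^\times$. If $R$ is a field, the pair $(a,b)$ is unique up to
$(a,b)\mapsto(t^4a,t^6b)$ with $t\in R^\times$. See
\cite[Section 2.2]{KaM85} and \cite[Sections III.1 and III.3]{Sil09}.

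\item[(F3)] A quasi-\'etale cover $Y$ of a log terminal projective variety is
log terminal, and so has rational singularities
\cite[Proposition 5.20 and Theorem 5.22]{KM98}. In particular
$q(Y)=q(\tilde Y)$ for every resolution $\tilde Y\to Y$.
\end{enumerate}

For an elliptic curve $y^2=x^3+ax+b$ we write
\[
\Delta=4a^3+27b^2,\qquad j=a^3/\Delta .
\]
Up to constant factors, these are the discriminant and the $j$-invariant.

\subsection{The discriminant}\label{disc}

Let $\phi\colon X\to B$ be a genus one fibration. Its generic fiber $F$ is a
smooth genus one curve over $\C(B)$, with function field $\C(X)$. Choose an
equation
\begin{equation}\label{jac}
y^2=x^3+ax+b,\qquad a,b\in\C(B)\subset\C(X),
\end{equation}
for the Jacobian $J=\operatorname{Pic}^0(F)$. A line bundle $H$ of degree
$d>0$ on $F$ defines a morphism $F\to J$ over $\C(B)$, by
$P\mapsto\Oh_F(dP)\otimes H^{-1}$. It is nonconstant, because over the
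algebraic closure it is multiplication by $d$ followed by a translation.
Pulling back $x$ and $y$, we get $\xi,\eta\in\C(X)$ such that
\begin{equation}\label{point}
\eta^2=\xi^3+a\xi+b,\qquad \xi\text{ is transcendental over }\C(B).
\end{equation}

Fix a dense open subset $U\subset B$ so small that $a$, $b$ and $\Delta^{-1}$
are regular on $U$, the morphism $X_U=\phi^{-1}(U)\to U$ is smooth, and
\eqref{jac} defines its relative Jacobian. We want to control $\Delta$ and $j$
along the divisors of $X$, and we begin with the classical case of a surface
with a section.

\begin{lemma}\label{surface}
Let $S\to C$ be a projective morphism from a possibly singular surface to a
smooth curve, whose generic fiber is an elliptic curve $y^2=x^3+ax+b$ over
$\C(C)$. If the fiber over $p\in C$ has a nonrational component, then
$12\mid\ord_p\Delta$ and $\ord_pj\geq0$.
\end{lemma}

\begin{proof}
Resolve the singularities of $S$, and then contract $(-1)$-curves in the
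fibers until none is left. The generic fiber is unchanged, and the fiber over
$p$ still has a nonrational component. This fiber is not multiple, since the
origin of the generic fiber extends to a section. By (F1) it is smooth. By
(F2) the generic fiber has an equation with coefficients $a',b'\in\Oh_{C,p}$
whose discriminant $\Delta'$ is a unit, and $(a,b)=(t^4a',t^6b')$ for some
$t\in\C(C)^\times$. Hence $\Delta=t^{12}\Delta'$ and $j=(a')^3/\Delta'$.
\end{proof}

\begin{lemma}\label{divisor}
Let $D\subset X$ be a prime divisor such that $12\nmid\ord_D\Delta$ or
$\ord_Dj<0$. Then $D$ is covered by vertical rational curves.
\end{lemma}

\begin{proof}
On $X_U$ the function $\Delta$ is a unit and $j$ is regular, so $D$ is an
irreducible component of $Z=X\setminus X_U$. Let $p$ be a general point of
$D$. Since $X$ is normal, both $X$ and $D$ are smooth at $p$. Moreover $p$
lies on no other component of $Z$, and near $p$ each of $\Delta$ and $j$ (if
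$j\neq0$) is a unit times a power of a local equation of $D$. Choose a smooth
locally closed curve $C\subset X$ through $p$, transversal to $D$, with
$C\cap Z=\{p\}$. Then
\begin{equation}\label{orders}
\ord_p(\Delta|_C)=\ord_D\Delta,\qquad \ord_p(j|_C)=\ord_Dj.
\end{equation}

Let $S$ be the closure in $C\times_BX$ of the irreducible surface
$(C\setminus\{p\})\times_UX_U$. The diagonal $c\mapsto(c,c)$ is a section of
the projective morphism $S\to C$. The generic fiber of $S\to C$ thus has a
rational point, so it is isomorphic to its Jacobian, which is
$y^2=x^3+a|_C\,x+b|_C$. By \eqref{orders} and Lemma \ref{surface}, the fiber
$S_p$, which has pure dimension one, is a union of rational curves.

The second projection embeds $S_p$ in $\phi^{-1}(\phi(p))\subset Z$, and
$(p,p)\in S_p$. So there is a vertical rational curve in $Z$ through $p$. It
lies in $D$, because $D$ is the only component of $Z$ containing $p$.
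\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{general}}

\emph{Step 1: reduction of Theorem \ref{main} to Theorem \ref{general}.}
Stein factorization does not change which curves are contracted, so we may
assume that $B$ is normal and that $\phi$ has connected fibers. The singular
locus of $X$ has dimension at most $n-2$, so it does not dominate $B$. By
generic smoothness, a general fiber $G$ is a smooth curve in the smooth locus
of $X$, with trivial normal bundle. Then $\deg K_G=K_X\cdot G=0$, and $\phi$
is a genus one fibration.

\medskip
\emph{Step 2: a quasi-\'etale cover.}
To prove Theorem \ref{general}, suppose that no prime divisor of $X$ is
covered by vertical rational curves. We keep the notation of Section
\ref{disc}. By Lemma \ref{divisor} the function $j$ has no poles on the normal
projective variety $X$, so it is constant. By the same lemma,
$12\mid\ord_D\Delta$ for every prime divisor $D\subset X$.

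Choose $u$ in an algebraic closure of $\C(X)$ with $u^{12}=\Delta$, and let
$Y$ be the normalization of $X$ in the field $\C(X)(u)$. For each $D$ we can
write $\Delta=t^{12}\varepsilon$ with $t\in\C(X)^\times$ and
$\varepsilon\in\Oh_{X,D}^\times$. The extension is generated by $u/t$, a
twelfth root of the unit $\varepsilon$, so it is unramified over $D$. Thus
$Y\to X$ is a quasi-\'etale cover.

\medskip
\emph{Step 3: the cover is irregular.}
Put $\alpha=a/u^4$ and $\beta=b/u^6$. Then $\alpha^3=j$ and
$4\alpha^3+27\beta^2=1$. Hence $\alpha$ and $\beta$ are constants, and
$E\colon y^2=x^3+\alpha x+\beta$ is an elliptic curve over $\C$. Dividing the
equation in \eqref{point} by $u^6$, we obtain a rational map
\[
(\xi/u^2,\ \eta/u^3)\colon Y\dashrightarrow E .
\]
It is nonconstant, because $u$ is algebraic over $\C(B)$ and $\xi$ is not. On
a suitable resolution $\tilde Y$ of $Y$ it becomes a surjective morphism, and
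the pullback of $dx/y$ is a nonzero holomorphic one-form on $\tilde Y$. By
(F3),
\[
q(Y)=q(\tilde Y)=h^0(\tilde Y,\Omega^1_{\tilde Y})>0 .
\]
This contradicts $\tilde q(X)=0$. \qed

\begin{remark}
Apart from normality, the singularities of $X$ enter only through (F3). The
results quoted there also apply when $(X,\Theta)$ is klt for some effective
$\Q$-divisor $\Theta$. So Theorem \ref{general} holds for such $X$, and in
particular for the genus one fibrations on klt pairs studied in \cite{Ane18b}.
\end{remark}

\subsection{Trivial canonical bundle}

The Calabi--Yau case \cite[Theorem 0.2]{Ane18a} follows directly, without
passing to an index one cover.

\begin{corollary}
Let $X$ be a log terminal projective variety of dimension $n$ with
$K_X\equiv0$ and $\tilde q(X)=0$. For every morphism $\phi$ from $X$ onto a
projective variety of dimension $n-1$, some prime divisor of $X$ is covered by
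rational curves contracted by $\phi$.
\end{corollary}

\begin{proof}
Step 1 needs only $K_X\cdot G=0$. So the Stein factorization of $\phi$ gives a
genus one fibration, and Theorem \ref{general} applies to it.
\end{proof}

\begin{thebibliography}{BHPV04}

\bibitem[Ane18a]{Ane18a}
F.~Anella, \emph{Rational curves on fibered varieties}, arXiv:1809.09454.

\bibitem[Ane18b]{Ane18b}
F.~Anella, \emph{Rational curves on genus one fibrations}, arXiv:1809.09485.

\bibitem[BHPV04]{BHPV04}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex
surfaces}, second edition, Ergeb. Math. Grenzgeb. (3), vol.~4, Springer, 2004.

\bibitem[DFM19]{DFM19}
S.~Diverio, C.~Fontanari and D.~Martinelli, \emph{Rational curves on fibered
Calabi--Yau manifolds}, Doc. Math. \textbf{24} (2019), 663--675.

\bibitem[GKP16]{GKP16}
D.~Greb, S.~Kebekus and T.~Peternell, \emph{Singular spaces with trivial
canonical class}, in Minimal models and extremal rays (Kyoto, 2011), Adv.
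Stud. Pure Math., vol.~70, Math. Soc. Japan, 2016, 67--113.

\bibitem[KaM85]{KaM85}
N.~Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of
Math. Stud., vol.~108, Princeton University Press, 1985.

\bibitem[Kaw91]{Kaw91}
Y.~Kawamata, \emph{On the length of an extremal rational curve}, Invent. Math.
\textbf{105} (1991), 609--611.

\bibitem[Kol96]{Kol96}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergeb. Math.
Grenzgeb. (3), vol.~32, Springer, 1996.

\bibitem[Kol15]{Kol15}
J.~Koll\'ar, \emph{Deformations of elliptic Calabi--Yau manifolds}, in Recent
advances in algebraic geometry, London Math. Soc. Lecture Note Ser., vol.~417,
Cambridge University Press, 2015, 254--290.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math., vol.~134, Cambridge University Press, 1998.

\bibitem[LP18]{LP18}
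V.~Lazi\'c and T.~Peternell, \emph{Maps from K-trivial varieties and
connectedness problems}, arXiv:1808.01115.

\bibitem[Ogu93]{Ogu93}
K.~Oguiso, \emph{On algebraic fiber space structures on a Calabi--Yau
$3$-fold}, Internat. J. Math. \textbf{4} (1993), 439--465.

\bibitem[Sil09]{Sil09}
J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, second edition,
Grad. Texts in Math., vol.~106, Springer, 2009.

\end{thebibliography}

\end{document}
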